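\documentclass[twoside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Start}{{\tt Start}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Definition}[theorem]{Definition}

\begin{document}

\title[The residual of optimal selection]{The Residual of Optimal Selection\\ at Small Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\sc Abstract}
\vspace{.3cm}
\end{center}

\begin{small}
Let $\Vb_k(n)$ be the least expected number of comparisons with which any algorithm can find the $k$th smallest of $n$ keys given in random order. We study the residual $\Vb_k(n)-n$. For the second smallest key we prove
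\[
\Vb_2(n)=n+2\ln\ln n+O(1),
\]
which answers a question of Knuth. For every fixed $k\ge2$ we prove that $(\Vb_k(n)-n)/\ln\ln n$ converges to a limit $c_k$. We identify $c_k$ through a simpler selection problem and show that $2(k-1)\le c_k\le(e+o(1))k$, the $o(1)$ being as $k\to\infty$. Finally, we find the order of the residual at all ranks. Uniformly for $2\le k\le n/2$, it is
\[
\Theta\left(k+\ln n\cdot\ln\Big(1+\frac{k\ln\ln n}{\ln n}\Big)\right).
\]
\end{small}

\section{Introduction}\label{S:intro}

The selection problem asks for the $k$th smallest of $n$ distinct keys, which can be examined only by comparing them two at a time. Its most familiar solution is Hoare's {\tt QuickSelect}~\cite{h1961}. When the keys arrive in random order and $k$ is fixed, {\tt QuickSelect} makes about $2n$ comparisons on average, and its cost divided by $n$ has a limit law of Dickman type~\cite{ht2002}. Fill and Matterer~\cite{fm2024} looked past the linear term. They studied the related algorithm {\tt QuickVal}, which includes the search for the minimum. They showed that the cost remaining after the random linear term is subtracted has order $\sqrt n$ and is asymptotically mixed normal. Ischebeck and Neininger~\cite{in2024} extended this to a functional limit theorem.

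Those results describe what one algorithm spends beyond its linear term. Here we ask what \emph{every} algorithm must spend. Let $\Vb_k(n)$ be the minimum, over all algorithms, of the expected number of comparisons needed to find the $k$th smallest key when all $n!$ input orders are equally likely. We call
\[
\rho_k(n):=\Vb_k(n)-n
\]
the \emph{optimal residual}. By symmetry it suffices to consider the lower half of the ranks.

When $k$ is proportional to $n$, the residual is asymptotic to $k$. Floyd and Rivest~\cite{fr1975} gave an algorithm with $\rho_k(n)\le k+o(n)$, and the error term can be taken to be $O(\sqrt{n\ln n})$; see Kiwiel~\cite{k2004}. Cunto and Munro~\cite{cm1989} proved that
\begin{equation}\label{eq:CM}
\rho_k(n)\ge k-O(1)\qquad\text{uniformly for }k\le n/2.
\end{equation}

Small ranks behave differently. Of course $\rho_1(n)=-1$, but $\rho_2(n)$ is already unbounded. Matula~\cite{m1973} showed that $\rho_k(n)=O(k\ln\ln n)$ for fixed $k$, and in particular that $\rho_2(n)\le2\ln\ln n+O(1)$. Yao and Yao~\cite{yy1982} showed that $\rho_k(n)\ge\frac12k(\ln\ln n-\ln k-9)$ when $n$ is large in terms of $k$. These bounds leave a factor of two at $k=2$, and Knuth lists the asymptotic value of $\Vb_2(n)-n$ as a research problem~\cite[Exercise~5.3.3--20]{k1998}. To our knowledge, the asymptotic value of $\rho_k(n)$ has not been found for any fixed $k\ge2$, nor has $\rho_k(n)/\ln\ln n$ been shown to converge.

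We prove three results. The first, Theorem~\ref{t:two}, solves Knuth's problem up to a bounded error:
\[
\rho_2(n)=2\ln\ln n+O(1).
\]
The second, Theorem~\ref{t:limit}, treats every fixed $k\ge2$:
\[
\frac{\rho_k(n)}{\ln\ln n}\to c_k,\qquad c_k\ge2(k-1),\qquad\limsup_{k\to\infty}\frac{c_k}k\le e.
\]
The third, Theorem~\ref{t:all}, gives the order of $\rho_k(n)$ for all $2\le k\le n/2$:
\[
\rho_k(n)\asymp
\begin{cases}
k\ln\ln n,& k\le\ln n/\ln\ln n,\\[2pt]
\ln n\cdot\ln\big(1+k\ln\ln n/\ln n\big),&\ln n/\ln\ln n\le k\le\ln n,\\[2pt]
k+\ln n\cdot\ln\ln\ln n,& k\ge\ln n.
\end{cases}
\]
In particular, $n+O(k)$ comparisons suffice on average if and only if $k=\Omega(\ln n\cdot\ln\ln\ln n)$.

The paper is arranged as follows. Section~\ref{S:setup} fixes the model and describes an opening and a closing routine shared by our algorithms. Section~\ref{S:two} states the result for $k=2$ and gives its algorithm. The main work is the lower bound of Section~\ref{S:lower}. It shows that, up to $O(k)$, the residual is at least the expected number of comparisons of a certain kind among roughly the $k\ln n$ smallest keys, and it bounds that number by a potential argument. Section~\ref{S:conv} proves that this reduction loses nothing to leading order and deduces the existence of $c_k$. Section~\ref{S:all} treats growing $k$.

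\begin{Remark}
Random choices cannot lower an average over inputs, and any input can be shuffled. Hence $\Vb_k(n)$ is also the optimal expected cost, on the worst input, of a randomized algorithm that never errs.
\end{Remark}

\begin{Remark}
Several ingredients are classical. Counting the comparisons that do not belong to a minimal certificate goes back to~\cite{bfprt1973} and underlies both~\cite{yy1982} and~\cite{cm1989}. Comparing runs on inputs that differ in the position of one key is a device used in~\cite{cm1989}. Our algorithms combine tournaments with thresholds, as Matula's does, and use nested samples as in~\cite{fr1975}. The upper bound for $k=2$ is Matula's; we include its short proof.
\end{Remark}

The case $k=2$ shows where the double logarithm comes from. In a knockout tournament the minimum beats about $\log_2n$ keys, and all of these remain candidates for second place. Alternatively, one can keep the two smallest keys seen so far and test each new key against the larger of them. Then the $t$th key needs an extra comparison with probability $2/t$. Now play a tournament on the first $n/\ln n$ keys only. It contains the minimum with probability about $1/\ln n$, so its expected extra cost is bounded. Treat the other keys by the second method. The extra cost is about $\sum_{n/\ln n<t\le n}2/t\sim2\ln\ln n$. We show that no algorithm improves on this by more than a constant.

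\section{Set-up}\label{S:setup}

Throughout, $k\ge2$, $n$ is large, and
\[
L:=\ln n,\qquad\lambda:=\ln\ln n,\qquad H_r:=\sum_{i=1}^r\frac1i.
\]
We use the theorem of~\cite{bfprt1973} that, for an absolute constant $K$, any order statistic of $s$ keys can be found, together with the set of smaller keys, in at most $Ks$ comparisons. We refer to this as \emph{linear-time selection}.

\subsection{Keys and comparisons}

We take the keys to be independent with a common continuous law. Only their order matters, so we may choose that law. We use the same letter for a key and its value, and write $X_{(1)}<\dots<X_{(n)}$ for the sorted values. The $k-1$ smallest keys are the \emph{top keys}. In lower bounds we may and do assume that the algorithm is deterministic and never repeats a comparison.

The smaller key \emph{wins} a comparison. A key is \emph{defeated} once it has lost, and any later loss of that key is a \emph{repeat loss}. A comparison is \emph{pure} if both keys are undefeated when it is made. The \emph{history} at a given time is the list of comparisons made so far, with their outcomes. We say that $y$ is \emph{known} to be smaller than $x$ if the history contains a chain of wins from $y$ to $x$. Put
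\[
d(x):=1+\#\{\text{keys known to be smaller than }x\}.
\]
When attached to a comparison, such quantities are evaluated just before it.

Let $C$ be the total number of comparisons, and define the \emph{waste}
\[
W:=C-(n-k).
\]
For an optimal algorithm, $\E W=\rho_k(n)+k$.

\begin{lemma}\label{l:waste}
When a correct algorithm stops, every key other than $X_{(k)}$ is known to be smaller or known to be larger than $X_{(k)}$. Moreover, split the keys into two classes in any way, possibly depending on the input. Then $W$ is at least the number of repeat losses of keys in the first class plus the number of losses to top keys suffered by keys in the second.
\end{lemma}

\begin{proof}
Suppose that some key were unrelated to the answer. Then some order consistent with the history would place the two next to each other. Exchanging them would give a consistent order in which the answer has a different rank. This proves the first claim.

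It follows that each of the $n-k$ largest keys has lost to a key that is not a top key. Let $w(x)$ be the number of losses of $x$, reduced by one if $x$ is among the $n-k$ largest. Then $\sum_xw(x)=W$. Also, $w(x)$ is at least the number of repeat losses of $x$, and at least the number of its losses to top keys.
\end{proof}

In particular, $W$ bounds both the number of repeat losses and the number of comparisons won by top keys.

In lower bounds the keys are uniform on $(0,1)$. Let $\alpha(x)$ be the largest key that has beaten $x$, or $0$ if there is none. Let $\beta(x)$ be the smallest key that $x$ has beaten, or $1$ if there is none. Given the history, the vector of keys is uniform on the set of vectors consistent with it. This has two consequences, which we use repeatedly.
\begin{itemize}
\item Given the history and the values of all other keys, $x$ is uniform on the interval $(\alpha(x),\beta(x))$.
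\item Suppose $x$ and $y$ have not been compared with each other. Given the history and the values of the other $n-2$ keys, $x$ and $y$ are independent and uniform on their respective intervals.
\end{itemize}

\subsection{Opening and closing an algorithm}

Unless stated otherwise, in upper bounds the keys are standard exponential. A new key then falls below a given value $p$ with probability at most $p$. For $j\le t/2$, the $j$th smallest of $t$ keys has mean $\sum_{i<j}1/(t-i)\le2j/t$.

Let $m:=\lceil n/L\rceil$. For $1\le j\le m/4$, the routine $\Start(j)$ splits the first $m$ keys into $2j$ groups, as equal in size as possible, and plays a balanced knockout tournament in each. It then selects the $j$th smallest of the $2j$ winners, which we call $p_0$. The keys that lost a tournament match are \emph{hidden}. The winners and the last $n-m$ keys are \emph{visible}.

\begin{lemma}\label{l:start}
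{\rm(a)} $\Start(j)$ makes $m+O(j)$ comparisons, and $\E p_0\le4j/m$.

{\rm(b)} Suppose that an algorithm later holds a visible key $p$ and the list of all visible keys that are at most $p$. Suppose also that $p\le q$, where $q$ is independent of the first $m$ keys and $\E q=O(k/n)$. Then the algorithm can extend the list to all keys that are at most $p$. The expected numbers of further comparisons and of added keys are both $O(k)$.
\end{lemma}

\begin{proof}
The cost in (a) is clear. The winners are independent exponentials with rates at least $m/(4j)$, so $\E p_0\le(4j/m)(H_{2j}-H_j)\le4j/m$.

For (b), compare $p$ with every key that lost a tournament match to a listed key, add it to the list if it is smaller, and repeat. Every hidden key below $p$ lost to a smaller key, so all of them are found. Each listed key among the first $m$ causes at most $\lceil\log_2m\rceil$ comparisons. The expected number of such keys is at most $m\,\E q=O(k/L)$.
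\end{proof}

\section{Exact asymptotics for the second smallest key}\label{S:two}

\begin{theorem}\label{t:two}
As $n\to\infty$,
\[
\Vb_2(n)=n+2\ln\ln n+O(1).
\]
\end{theorem}

The lower bound is the case $k=2$ of Theorem~\ref{t:lower} in the next section.

\begin{proof}[Proof of the upper bound]
Run $\Start(2)$. Then read the other keys one at a time, keeping the two smallest visible keys seen so far. Compare each new key with the larger of the two. If the new key wins, one more comparison restores the pair.

For the $i$th new key to win, it must be below $p_0$ and must be one of the two smallest among the first $i$ new keys. This has probability at most $\min\{8/m,2/i\}$. The expected number of extra comparisons is therefore at most
\[
\sum_{i=1}^n\min\{8/m,2/i\}=2\ln(n/m)+O(1)=2\lambda+O(1).
\]
Finally, apply Lemma~\ref{l:start}(b), with $p$ the second smallest visible key and $q$ the second smallest of the last $n-m$ keys. Linear-time selection on the resulting list gives the answer. These last steps have bounded expected cost.
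\end{proof}

\section{The lower bound}\label{S:lower}

\begin{theorem}\label{t:lower}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $2\le k\le L/(10\lambda)$,
\[
\rho_k(n)\ge2(k-1)(\ln\ln n-6).
\]
\end{theorem}

The proof has two parts. Lemma~\ref{l:open} shows that many comparisons of a certain kind must be made among the smallest keys. Proposition~\ref{p:reduce} shows that each of them accounts, on average, for one unit of waste. We prove both in the generality needed in Section~\ref{S:all}.

Fix a correct algorithm, let the keys be uniform, and assume only that $2\le k\le L^2$. Error terms in this section are uniform in $k$ and in the algorithm. Put
\[
R:=\lfloor(k-1)L/40\rfloor,
\]
so that $k\le R\le L^3$ for large $n$. The $R$ smallest keys are called \emph{small}.

\subsection{Open comparisons}

\begin{Definition}\label{d:caps}
A \emph{cap sequence} is a sequence of integers $R=R_1\ge R_2\ge\dots\ge R_J\ge k$, with $1\le J\le k-1$, such that
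\begin{equation}\label{eq:cap}
\binom{R_j+1}{j}\le n^{1/4}\qquad(1\le j\le J).
\end{equation}
We put $R_j:=0$ for $j>J$. A key $x$ is \emph{exposed} at a given time if its rank is at most $R_{d(x)}$. A comparison between $x$ and $y$ has \emph{order} $j:=\max\{d(x),d(y)\}$, and it is \emph{open} if both keys have rank at most $R_j$.
\end{Definition}

Fix a cap sequence. An undefeated key is exposed exactly when it is small, and both keys in an open comparison are exposed. The example to keep in mind is $J=k-1$ with every cap equal to $R$. In that case a small key is exposed as long as the history allows it to be a top key.

\begin{lemma}\label{l:open}
The expected number of open comparisons is at least
\[
2\sum_{j=1}^J\big(H_{R_j}-H_{k-1}\big).
\]
\end{lemma}

\begin{proof}
Consider an open comparison of order $j$ with winner $x$ and loser $y$. We say that it \emph{covers} the values $v$ with
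\[
y<v<\min\{\beta(x),X_{(R_j+1)}\}.
\]
Its \emph{gain} is the measure of this possibly empty interval with respect to $dv/v$. We bound the total gain from below, and then the expected gain of one comparison from above.

Let $X_{(k)}<v<X_{(R+1)}$, with $v$ different from every key. Let $i=i(v)$ be the largest $j\le J$ for which $v<X_{(R_j+1)}$. At the end of the run $d(X_{(k)})=k\ge i+1$, by Lemma~\ref{l:waste}. So there is a first comparison after which some key $z<v$ has $d(z)\ge i+1$. Just after it, at least $i$ keys are known to be smaller than $z$. Each of them has beaten a key below $v$, namely the next key on its chain to $z$.

For each such key $x$, consider its first win over a key below $v$. Just before that win, $\beta(x)>v$, and every key below $v$ has $d\le i$. The comparison therefore has some order $j\le i$. Its two keys lie below $v<X_{(R_i+1)}\le X_{(R_j+1)}$, so it is open and covers $v$. These comparisons have different winners, so $v$ is covered at least $i(v)$ times. Integration shows that the total gain is at least
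\[
\sum_{j=1}^J\ln\frac{X_{(R_j+1)}}{X_{(k)}}.
\]
Since $\E\ln X_{(r)}=H_{r-1}-H_n$, the mean of this sum is $\sum_j(H_{R_j}-H_{k-1})$.

It remains to show that a comparison has conditional expected gain at most $1/2$, given that it is open. Condition on the history before a comparison between $x$ and $y$ of order $j\le J$, and on the other $n-2$ values. Let $\theta$ be the $(R_j-1)$st smallest of those values. The comparison is open exactly when $x,y<\theta$, and in that case $\theta=X_{(R_j+1)}$. Condition on this event too. Then $x$ and $y$ are independent and uniform on intervals with right endpoints $\min\{\beta(x),\theta\}$ and $\min\{\beta(y),\theta\}$.

After rescaling, and exchanging names if necessary, $x$ is uniform on $(u,1)$ and $y$ is uniform on $(sr,r)$, where $0<r\le1$ and $0\le u,s<1$. Writing $\ln^+$ for the positive part of $\ln$, the gain is
\[
\ln^+\frac{r}{\max\{x,y\}}+\one(x<y)\ln\frac1r .
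\]
This is nonincreasing in $x$, so for an upper bound we may take $u=0$. Then $\Prob(x<y)=r(1+s)/2$, and the first term has mean
\[
\int_{sr}^r\Prob(\max\{x,y\}<v)\,\frac{dv}v=\int_{sr}^r\frac{v-sr}{r-sr}\,dv=\frac{r(1-s)}2.
\]
The expected gain is thus at most
\[
(1-s)\,\frac{r\,(1+\ln(1/r))}2+s\,r\ln\frac1r\le\frac{1-s}2+\frac se\le\frac12.\qedhere
\]
\end{proof}

\subsection{From small keys to waste}

An open comparison that is a repeat loss is waste already. The difficulty lies with first losses. We show that a small key usually has to inflict a repeat loss before it can take part in an open comparison. The alternative is to rise through a long tournament, and that is expensive when the key turns out to be a top key.

Put $\eta:=n^{-1/4}$ and $a:=n^{-3/4}$. A key is \emph{low} if it is less than $\eta$. Let $\Ec$ be the event $\{X_{(R+1)}<a\}$. By the Chernoff bound,
\begin{equation}\label{eq:Ec}
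\Prob(\Ec^c)\le\exp(-n^{1/4}/8).
\end{equation}

\begin{Definition}\label{d:landing}
The \emph{landing} of a key is its first comparison with a low key. A \emph{screening} is a comparison between two small keys that is the landing of one of them and is made when the other is not exposed. Let $A$ be the number of comparisons between two small keys that are not screenings.
\end{Definition}

Every open comparison is counted by $A$. On $\Ec$, a small key $y$ wins every comparison before its landing. Until it lands, it is therefore undefeated and has $\beta(y)\ge\eta$.

\begin{proposition}\label{p:reduce}
We have $\E A\le(1+3n^{-1/4})\,\E W+o(1)$.
\end{proposition}

Let $N_0$ be the number of repeat losses of low keys. Let $G_0$ be the number of pure comparisons that are won by a top key and lost by a key that is not low. Lemma~\ref{l:waste} gives
\begin{equation}\label{eq:split}
N_0+G_0\le W.
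\end{equation}
Define the \emph{climb} of a comparison with winner $w$ to be the amount by which it lowers $\ln\max\{\beta(w),2\eta\}$.

\begin{lemma}\label{l:climb}
The expected total climb of the pure comparisons won by top keys is at most $8\,\E G_0$.
\end{lemma}

\begin{proof}
Condition on the history before a pure comparison between $x$ and $y$, and on the other $n-2$ values. Name the keys so that $\beta:=\beta(x)\ge\beta':=\beta(y)$. Then $x$ and $y$ are independent and uniform on $(0,\beta)$ and $(0,\beta')$. If $\beta\le2\eta$ there is no climb, so suppose that $\beta>2\eta$.

Let $\tau$ be the $(k-1)$st smallest of the other values. The winner is a top key exactly when it is less than $\tau$. Put $r:=\beta'/\beta$ and $q:=\min\{\tau,\beta'\}/\beta'$. The expected climb, counted only when the winner is a top key, is at most
\[
\Prob(x<q\beta')\,\E\ln\frac\beta y+\Prob(y<q\beta')\,\E\ln^+\frac{\beta'}x
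=qr\Big(1+\ln\frac1r\Big)+qr\le2q.
\]
On the other hand, the comparison is counted by $G_0$ whenever $x>\beta/2$ and $y<q\beta'/2$. This has probability $q/4$. Summing over comparisons proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduce}]
Since $A\le R^2$, the event $\Ec^c$ contributes $o(1)$ to $\E A$, by~\eqref{eq:Ec}. On $\Ec$, call a small key $y$ that has a landing \emph{irregular} if one of the following holds:
\begin{enumerate}
\item[(1)] before its landing, $y$ beats a defeated key;
\item[(2)] $y$ lands on an exposed key;
\item[(3)] (1) fails, and $y$ lands on an undefeated key that is not small.
\end{enumerate}
Let $I_1,I_2,I_3$ count the keys of these three kinds, with all three counts set to zero off $\Ec$. We first show that on $\Ec$,
\begin{equation}\label{eq:A}
A\le N_0+I_1+I_2+I_3.
\end{equation}

A comparison counted by $A$ is either a repeat loss of a low key or the first loss of a small key $y$. In the second case $y$ has a landing; suppose that $y$ is not irregular. Then $y$ lands on a key $z$ that is defeated and not exposed. If $y$ had lost to $z$, its first loss would have been a screening, which $A$ does not count. So $y$ beat $z$. That comparison is a repeat loss of a low key. It is not counted by $A$, because either $z$ is not small or it is a screening. Different keys $y$ give different such comparisons, since $y$ is the winner. This proves~\eqref{eq:A}.

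\smallskip
\emph{Bound for $I_1$.} Consider a comparison between an undefeated key $y$ with $\beta(y)\ge\eta$ and a defeated key that is not low. Condition on the history and on all values except $y$. Then $y<a$ with probability $a/\beta(y)$, while $y$ inflicts a repeat loss with probability at least $\eta/\beta(y)$. Hence
\[
\E I_1\le(a/\eta)\,\E W=n^{-1/2}\,\E W.
\]

\emph{Bound for $I_2$.} Fix a history and a key $z$ with $j:=d(z)\le J$. Let $D$ consist of $z$ and the keys known to be smaller than $z$. In any consistent order in which $z$ has rank at most $R_j+1$, move $D$ to the front, keeping the order within $D$ and within its complement. No key outside $D$ has beaten a key of $D$, so the new order is consistent. In it, $z$ has rank $j\le k-1$. By~\eqref{eq:cap} this map is at most $n^{1/4}$-to-one. Therefore
\begin{equation}\label{eq:front}
\Prob(\text{$z$ has rank at most $R_j+1$}\mid\text{history})\le n^{1/4}\,\Prob(\text{$z$ is a top key}\mid\text{history}).
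\end{equation}

Now suppose that the next comparison is between $z$ and an undefeated key $y$. For this to be a landing of $y$ counted by $I_2$, three things are necessary: $\beta(y)\ge\eta$; the rank of $z$ among the keys other than $y$ is at most $R_j$; and $y<a$. The first two are determined by the values other than $y$. Given these values, the third has probability at most $a/\eta=n^{-1/2}$. The second implies the event on the left of~\eqref{eq:front}. If $z$ is a top key, the comparison is won by a top key. Allowing both choices of which participant is $y$, and summing over comparisons, we obtain
\[
\E I_2\le2n^{-1/4}\,\E W.
\]

\emph{Bound for $I_3$.} Condition on the set of small keys and on the values of all the other keys, and suppose that these data imply $\Ec$. The order of the small keys is still uniform. Fix a small key $y$ and the relative order of the other small keys. Until $y$ first meets another small key, the run is the same for all $R$ possible ranks of $y$. Property~(3) is determined by that part of the run. Hence
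\[
\E I_3=\frac R{k-1}\,\E\,\#\{\text{top keys counted by }I_3\}.
\]
A top key counted by $I_3$ has brought its value of $\beta$ from $1$ to below $\eta$ by pure wins alone. Those wins have total climb $\ln(1/(2\eta))\ge L/5$. Lemma~\ref{l:climb} and the choice of $R$ now give
\[
\E I_3\le\frac R{k-1}\cdot\frac{40}L\,\E G_0\le\E G_0.
\]

Insert the three bounds in~\eqref{eq:A} and use~\eqref{eq:split}.
\end{proof}

Lemma~\ref{l:open} and Proposition~\ref{p:reduce}, together with $H_r-H_{k-1}\ge\ln((r+1)/k)$, show that every cap sequence satisfies
\begin{equation}\label{eq:master}
(1+3n^{-1/4})\big(\rho_k(n)+k\big)\ge2\sum_{j=1}^J\ln\frac{R_j+1}k-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $J=k-1$ and $R_j=R$ for all $j\le J$. This is a cap sequence, because $(R+1)^k\le L^{2k}\le n^{1/5}$. We have $(R+1)/k\ge L/80$ and $k\lambda\le L$, so~\eqref{eq:master} gives
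\[
\rho_k(n)\ge2(k-1)(\lambda-\ln80)-k-o(1).
\]
The theorem follows, since $k\le2(k-1)$ and $1+\ln80<5.4$.
\end{proof}

\section{Convergence}\label{S:conv}

In this section $k$ is fixed, and implied constants may depend on it unless we say otherwise. The limit of $\rho_k(n)/\lambda$ is described by a problem in which the routine work of rejecting keys costs nothing.

\begin{Definition}\label{d:strategy}
A key is \emph{safe} once at least $k-1$ keys are known to be smaller. A \emph{screening strategy} is an algorithm for selecting the $k$th smallest of $r$ keys that may declare some of its comparisons \emph{free}. A free comparison must be between a safe key and a key that has not been compared before. If the latter loses, it is \emph{discarded} and may not be compared again. All other comparisons are \emph{charged}. Let $\sigma_k(r)$ be the least expected number of charged comparisons on an input in random order.
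\end{Definition}

Keeping the $k$ smallest keys in sorted order, and testing each new key against the largest of them, shows that $\sigma_k(r)=O(\ln r)$.

\begin{theorem}\label{t:limit}
For each $k\ge2$ there is a finite constant $c_k$ such that
\[
\lim_{n\to\infty}\frac{\Vb_k(n)-n}{\ln\ln n}=\lim_{r\to\infty}\frac{\sigma_k(r)}{\ln r}=c_k.
\]
Moreover $c_2=2$, $c_k\ge2(k-1)$ for all $k$, and $\limsup_{k\to\infty}c_k/k\le e$.
\end{theorem}

We first turn an algorithm into a screening strategy (Proposition~\ref{p:down}), and then a screening strategy into an algorithm (Proposition~\ref{p:up}).

\begin{proposition}\label{p:down}
With $R=\lfloor(k-1)L/40\rfloor$, we have
\[
\sigma_k(R)\le(1+o(1))\big(\rho_k(n)+k\big)+o(1).
\]
\end{proposition}

\begin{proof}
Apply Section~\ref{S:lower} to an optimal algorithm, with $J=k-1$ and all caps equal to $R$. A small key is then safe exactly when it is not exposed. Let $\Bc$ be the event that some key lands in a screening, loses it, and is later compared again. We claim that
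\begin{equation}\label{eq:B}
\Prob(\Bc\cap\Ec)\le8n^{-1/4}\,\E W.
\end{equation}

Call a key $y$ \emph{spent} at a given time if its latest comparison was a loss to a key less than $a$, and all its earlier comparisons were wins over keys that are not low. This property is determined by the history and the values other than $y$. Given these, a spent key is uniform on an interval $(\alpha,\beta)$ with $\alpha<a$ and $\beta\ge\eta$. So it is less than $a$ with probability at most $a/\eta$.

Suppose that a spent key $y$ is compared with a key $w$. If $w$ is defeated, the comparison is certainly a repeat loss. If $w$ is undefeated, condition on the values other than $y$ and $w$. Since $w$ has not been compared with $y$, these values determine that $y$ is spent. The independent events $w<\eta/2$ and $y>\eta/2$ have probabilities at least $\eta/2$ and $1/2$. So $y$ suffers a repeat loss with probability at least $\eta/4$.

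Counting both participants of each comparison, the expected number of times that a spent key is compared is therefore at most $(8/\eta)\,\E W$. On $\Bc\cap\Ec$, a spent key less than $a$ is compared. Since $a/\eta^2=n^{-1/4}$, this proves~\eqref{eq:B}.

Now fix the set of small keys and the values of the other keys, consistently with $\Ec$. The $R$ small keys are in uniformly random order. We obtain a screening strategy for them by simulating the algorithm. Comparisons that involve a key that is not small have known outcomes and need not be made. Screenings are declared free. This is legitimate, because the landing key has met no small key before, and a chain between small keys passes only through small keys. If the algorithm is about to use a discarded key, we abandon the simulation and apply linear-time selection to the keys not discarded.

This strategy is correct, and it is charged at most $A+KR\,\one(\Bc)$. Averaging over the fixed data gives
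\[
\sigma_k(R)\,\Prob(\Ec)\le\E A+KR\,\Prob(\Bc\cap\Ec).
\]
Now use~\eqref{eq:Ec}, \eqref{eq:B}, and Proposition~\ref{p:reduce}.
\end{proof}

\begin{proposition}\label{p:up}
We have
\[
\limsup_{n\to\infty}\frac{\rho_k(n)}{\ln\ln n}\le\liminf_{r\to\infty}\frac{\sigma_k(r)}{\ln r}.
\]
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$, and fix $r$ so large that $\Lambda:=\lfloor\epsilon r/(2k)\rfloor\ge2$. Take an optimal screening strategy for $r$ keys, and write $\sigma:=\sigma_k(r)$. The first loss of a key that is not discarded is a charged comparison, and at most $k$ keys end undefeated. So the expected number of keys not discarded is at most $\sigma+k$.

Let the $n$ keys be exponential. Run $\Start(k)$ and put the $2k$ winners on a list~$\Sc$. The other keys are processed in rounds. Round $i\ge1$ takes the next $rb_i$ keys, in $r$ blocks of size
\[
b_i:=\Lambda^{i-1}\lfloor\epsilon m/(4k)\rfloor.
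\]
It begins with a \emph{filter} $p=p_{i-1}$. This is a visible key, found earlier, that has at least $k-1$ visible keys below it and satisfies
\begin{equation}\label{eq:filter}
b_i\,\E p_{i-1}\le\epsilon.
\end{equation}
For $i=1$, these properties hold by Lemma~\ref{l:start}(a).

\smallskip
\emph{One round.} Each block has a representative. If the minimum of the block is below $p$, it is the representative and is called \emph{genuine}. Otherwise the representative is a dummy. Dummies are declared larger than all genuine representatives and are ordered among themselves at random. By symmetry, the order of the $r$ representatives is uniformly random, whatever the value of $p$. We run the screening strategy on them as follows.

When the strategy first uses a representative, we \emph{scan} its block, comparing each of its keys with a threshold. The threshold is $z$ if this first use is a free comparison with a genuine safe key $z$, and it is $p$ otherwise. Let $h$ be the number of keys of the block below the threshold.
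\begin{itemize}
\item If $h\ge1$, we find the minimum of these keys with $h-1$ comparisons. It is the representative. The other $h-1$ keys, called \emph{extras}, are put on $\Sc$.
\item If $h=0$ and the threshold is $p$, the representative is a dummy.
\item If $h=0$ and the threshold is $z$, the representative loses to $z$ and is discarded. We need no further information about it.
\end{itemize}
The scan thus settles any free comparison. A charged comparison is actually made if both representatives are genuine, and otherwise its outcome is already known.

At the end of the round the strategy has found the $k$ smallest representatives. We put the genuine ones among them on $\Sc$. If the $k$th is genuine it becomes the new filter $p_i$, and otherwise $p_i:=p_{i-1}$. In both cases $p_i$ is at most the $k$th smallest block minimum. Hence $\E p_i\le2k/(rb_i)$, which gives~\eqref{eq:filter} for the next round.

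Given the values of all keys examined earlier, $h$ is binomial with mean at most $b_ip$. Conditioning on the position of the first success shows that the conditional mean of $(h-1)^+$ is at most $b_ip$ times the conditional probability that $h\ge1$. A representative with $h\ge1$ is not discarded, and the run of the strategy is independent of $p$. By~\eqref{eq:filter}, the expected number of extras in the round is at most $\epsilon(\sigma+k)$. So the round makes on average at most $\sigma+\epsilon(\sigma+k)$ comparisons besides its scans, and adds on average at most $k+\epsilon(\sigma+k)$ keys to $\Sc$.

\smallskip
\emph{The end.} After at most $\lambda/\ln\Lambda+O(1)$ rounds, too few keys remain for another. Compare each remaining key with the current filter and put it on $\Sc$ if it wins. By~\eqref{eq:filter}, this adds at most $\epsilon r$ keys on average.

Every visible key outside $\Sc$ now has at least $k$ visible keys below it. Indeed, it either lost to a filter or to a genuine safe key, or it is larger than $k$ genuine representatives. Linear-time selection on $\Sc$ therefore finds the $k$ smallest visible keys. Apply Lemma~\ref{l:start}(b), with $q$ the $k$th smallest of the last $n-m$ keys, and finish by linear-time selection.

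The opening routine and the first comparisons of the last $n-m$ keys cost $n+O(1)$ in total. Adding the other costs gives
\[
\limsup_{n\to\infty}\frac{\rho_k(n)}\lambda\le\frac{\sigma+(K+1)\,\epsilon\,(\sigma+k)+Kk}{\ln\lfloor\epsilon r/(2k)\rfloor}.
\]
Let $r\to\infty$ along a sequence that attains the limit inferior, and then let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{l:e}
As $k\to\infty$, we have $\limsup_{r\to\infty}\sigma_k(r)/\ln r\le(e+o(1))k$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$, let $s:=\lceil ek\rceil$, and take the keys uniform. The strategy starts with a working set of $s$ keys and repeats the following step.

Shuffle the working set and sort a sample of $\lceil\sqrt k\,\rceil$ of its keys. Compare the sample key at relative position $(1+\epsilon/2)k/s$ with all the others. By Chebyshev's inequality, its rank in the working set lies in $[k,(1+\epsilon)k]$ with probability tending to $1$ as $k\to\infty$. If it does not, replace it by the key of rank $k$, found by linear-time selection. The chosen key is safe; call it the pivot. Keep only the keys below the pivot in the working set. Then make free comparisons of new keys with the pivot, adding those that win, until the set again has $s$ keys. When no new keys remain, apply linear-time selection to the working set and the pivot.

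The expected charge for one step is $s+o(k)$. For the analysis, extend the input to an infinite sequence. The rank $j$ of the new pivot is independent of the sorted values. By induction, each working set consists of independent uniform values below the current pivot, where the initial pivot is taken to be $1$. So $-\ln(\text{pivot})$ performs a random walk with positive i.i.d.\ increments of mean
\[
\E(H_s-H_{j-1})\ge\ln\frac{s+1}{(1+\epsilon)k}\ge1-\epsilon.
\]
By the elementary renewal theorem, the expected number of steps until the pivot is below $1/r$ is at most $(1+o(1))(\ln r)/(1-\epsilon)$ as $r\to\infty$. After that, on average at most one more of the $r$ keys enters the working set. Wald's identity gives $\limsup_r\sigma_k(r)/\ln r\le(s+o(k))/(1-\epsilon)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
We have $\ln R=\lambda+O(1)$, and $R$ takes every large integer value as $n$ varies. Proposition~\ref{p:down} therefore shows that the lower and upper limits of $\sigma_k(r)/\ln r$ are at most the corresponding limits of $\rho_k(n)/\lambda$. By Proposition~\ref{p:up}, all four are equal, and they are finite because $\sigma_k(r)=O(\ln r)$. The remaining claims follow from Theorems~\ref{t:two} and~\ref{t:lower} and Lemma~\ref{l:e}.
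\end{proof}

\section{The order of the residual at every rank}\label{S:all}

When $k$ grows with $n$, a threshold can be very unlikely to be a top key even though far fewer than $k-1$ keys are known to be smaller. This lowers the cost once $k$ exceeds $L/\lambda$, and it produces the triple logarithm. Put
\[
F:=L\ln(1+k\lambda/L).
\]

\begin{theorem}\label{t:all}
There are positive absolute constants $c$, $c'$, and $n_0$ such that, for $n\ge n_0$ and $2\le k\le n/2$,
\[
c\,(k+F)\le\Vb_k(n)-n\le c'(k+F).
\]
\end{theorem}

All implied constants in this section are absolute. For $u>0$ and an integer $M\ge1$,
\begin{equation}\label{eq:sum}
\tfrac12L\ln(1+Mu/L)\le\sum_{j=1}^M\min\{u,L/j\}\le2L\ln(1+Mu/L),
\end{equation}
where the left inequality requires $u\le L$. To see this, note that the $j$th term lies between $uL/(L+ju)$ and twice that quantity, and compare with an integral. We prove the two halves of the theorem separately.

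\begin{lemma}\label{l:all_lower}
Under the hypotheses of Theorem~\ref{t:all}, $\rho_k(n)\ge c\,(k+F)$.
\end{lemma}

\begin{proof}
We have $\rho_k(n)\ge k/2$. This follows from~\eqref{eq:CM} when $k$ exceeds an absolute constant, and from Theorem~\ref{t:lower} otherwise. It thus suffices to prove that $\rho_k(n)\ge F/40-14k$. Since $L\ln(k/L)\le k$,
\begin{equation}\label{eq:F}
F\le L\ln\big(1+\min\{k,L\}\lambda/L\big)+k.
\end{equation}
This gives $F\le2k$ when $k>L^2$, so we may assume that $k\le L^2$.

Let $M:=\min\{k-1,\lfloor L/4\rfloor\}$, and for $1\le j\le M$ put
\[
r_j:=\min\big\{R+1,\ \lfloor(j/e)\,e^{L/(4j)}\rfloor\big\}.
\]
These positive integers are nonincreasing, $r_1=R+1$, and $\binom{r_j}j\le(er_j/j)^j\le n^{1/4}$. Let $J$ be the last index with $r_J>k$. Then $R_j:=r_j-1$, for $j\le J$, is a cap sequence. For every $j\le M$,
\[
\ln(r_j/k)\ge\min\{\lambda,L/(4j)\}-\ln80-\ln(k/j),
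\]
and the left side is at most zero when $j>J$. Also $\sum_{j\le k}\ln(k/j)\le k$ and $M\ge\min\{k,L\}/5$. Using~\eqref{eq:sum}, the concavity of the logarithm, and~\eqref{eq:F}, we get
\[
\sum_{j=1}^J\ln\frac{R_j+1}k\ge\frac L8\ln\Big(1+\frac{M\lambda}L\Big)-6k\ge\frac{F-k}{40}-6k.
\]
The required bound follows from~\eqref{eq:master}.
\end{proof}

\begin{lemma}\label{l:all_upper}
Under the hypotheses of Theorem~\ref{t:all}, $\rho_k(n)=O(k+F)$.
\end{lemma}

\begin{proof}
If $k>n/100$, use linear-time selection. Otherwise take the keys exponential. Put $t_i:=2^im$ for $0\le i\le i^*$, where $i^*$ is the last index with $2^im<n$, and put $t_{i^*+1}:=n$. For $i\le i^*$, define
\[
\mu_i:=\frac{kt_i}n,\qquad
j_i:=\min\left\{k,\ \Big\lceil8\mu_i+\frac{8L}{\ln(e+L/\mu_i)}\Big\rceil\right\}.
\]
For large $n$ we have $j_i\le t_i/4$ and $2\le i^*+1\le2\lambda$.

\smallskip
\emph{The algorithm.} Run $\Start(j_0)$, and let $\Sc$ be the set of winners that are at most $p_0$. In phase $i=0,\dots,i^*$, compare the keys numbered $t_i+1,\dots,t_{i+1}$ with $p_i$, and add to $\Sc$ those that win. If $i<i^*$, update the threshold as follows. When $|\Sc|\ge j_{i+1}$, let $p_{i+1}$ be the $j_{i+1}$th smallest key of $\Sc$, found by linear-time selection, and delete the larger keys from $\Sc$. Otherwise let $p_{i+1}:=p_i$.

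Thus $\Sc$ always consists of the visible keys read so far that are at most the current threshold. After the last phase, list all keys that are at most $p_{i^*}$, as in Lemma~\ref{l:start}(b). If there are at least $k$ of them, apply linear-time selection to that list. If not, apply it to the whole input. The output is always correct.

\smallskip
\emph{The normal cost.} For $i\ge1$, the threshold $p_i$ is at most $q_i$, the $j_i$th smallest of the keys numbered $m+1,\dots,t_i$. Since $t_i-m\ge t_i/2$, we have $\E q_i\le4j_i/t_i$. By Lemma~\ref{l:start}(a), the same bound holds for $\E p_0$. Phase $i$ therefore starts with $|\Sc|\le j_i$ and adds at most $4j_i$ keys on average. Since $t_{i^*}\ge n/2$, Lemma~\ref{l:start}(b) applies with $q=q_{i^*}$. Apart from a possible selection on the whole input, the expected cost is
\[
n+O\Big(k+\sum_ij_i\Big).
\]

We have $\sum_i\mu_i\le2k$, and $j_i\le17\mu_i$ when $\mu_i>L$. Number the remaining phases $\nu=1,2,\dots$ from the last to the first. The phase numbered $\nu$ has $L/\mu_i\ge2^{\nu-1}$, so $\ln(e+L/\mu_i)\ge\nu/2$ and
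\[
j_i\le8\mu_i+\min\{k,17L/\nu\}.
\]
As $\nu\le2\lambda$, the right inequality in~\eqref{eq:sum} gives $\sum_ij_i=O(k+F)$.

\smallskip
\emph{The exceptional cost.} Selection on the whole input occurs only if $p_{i^*}$ is a top key. That threshold was chosen, for some $i$, as the $j_i$th smallest key in a subset of the first $t_i$ keys. So the first $t_i$ keys contain at least $j_i$ top keys. This is impossible if $j_i=k$. Otherwise its probability is at most
\[
\binom k{j_i}\Big(\frac{t_i}n\Big)^{j_i}\le\Big(\frac{e\mu_i}{j_i}\Big)^{j_i}.
\]
Put $y:=L/\mu_i$. Using $\ln x\le\sqrt x$, we find
\[
\frac{j_i}{e\mu_i}\ge2+\frac y{\ln(e+y)}\ge2+\frac y{\sqrt{e+y}}\ge\sqrt{e+y}.
\]
The probability is therefore at most $\exp(-\tfrac12j_i\ln(e+y))\le n^{-4}$. Summing over $i$ and multiplying by $Kn$ gives an expected cost of $o(1)$.
\end{proof}

Lemmas~\ref{l:all_lower} and~\ref{l:all_upper} together prove Theorem~\ref{t:all}.

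\begin{Remark}
We have not evaluated $c_k$ for $k\ge3$. By Theorem~\ref{t:limit}, any screening strategy gives an upper bound on it, and the bounds $2(k-1)$ and $(e+o(1))k$ differ by a factor tending to $e/2<1.36$. We do not know whether $c_k/k\to e$, or whether $\Vb_2(n)-n-2\ln\ln n$ converges.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{bfprt1973}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. System Sci.}, 7:448--461, 1973.

\bibitem{cm1989}
W.~Cunto and J.~I. Munro.
Average case selection.
\emph{J. ACM}, 36:270--279, 1989.

\bibitem{fm2024}
J.~A. Fill and J.~Matterer.
Convergence of the {\tt QuickVal} residual.
arXiv:2412.12599, 2024.

\bibitem{fr1975}
R.~W. Floyd and R.~L. Rivest.
Expected time bounds for selection.
\emph{Comm. ACM}, 18:165--172, 1975.

\bibitem{h1961}
C.~A.~R. Hoare.
Algorithm 65: Find.
\emph{Comm. ACM}, 4:321--322, 1961.

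\bibitem{ht2002}
H.-K. Hwang and T.-H. Tsai.
Quickselect and the Dickman function.
\emph{Combin. Probab. Comput.}, 11:353--371, 2002.

\bibitem{in2024}
J.~Ischebeck and R.~Neininger.
On fine fluctuations of the complexity of the QuickSelect algorithm.
arXiv:2403.07685, 2024.

\bibitem{k2004}
K.~C. Kiwiel.
Improved randomized selection.
arXiv:cs/0402005, 2004.

\bibitem{k1998}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem{m1973}
D.~W. Matula.
Selecting the $t$th best in average $n+O(\log\log n)$ comparisons.
Technical Report AMCS-73-9, Washington University, St.~Louis, 1973.

\bibitem{yy1982}
A.~C. Yao and F.~F. Yao.
On the average-case complexity of selecting the $k$th best.
\emph{SIAM J. Comput.}, 11:428--447, 1982.

\end{thebibliography}

\end{document}
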